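# When does the Reverse Mathematics zoo collapse under uniformisation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders showed, case by case, that uniform versions of principles from the Reverse Mathematics zoo are equivalent to Kleene's quantifier $(\exists^2)$. We prove general theorems behind this phenomenon and determine where it stops. Every $\Pi^1_2$ theorem of $\mathsf{ACA}_0$ that implies $\mathsf{DNR}$ or $\mathsf{COH}$ collapses in this way, however it is formulated. So does every such theorem that has a $\Pi^0_3$ matrix and implies the weakest principle of the zoo. On $\omega$-models, a principle collapses in all its formulations exactly when it has no model generated by a uniformly c.e. sequence, relative to a member of the model. Eight of the nine principles in Sanders's paper have equivalent formulations that do not collapse.

## 1. Introduction

A *principle* is a sentence $T=\forall f\,\exists g\,\varphi(f,g)$, where $f,g$ range over $\mathbb N^{\mathbb N}$ and the *matrix* $\varphi$ is arithmetical. Its uniform and sequential versions are

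$$UT:\ \exists\Phi\,\forall f\,\varphi(f,\Phi(f)),\qquad \mathrm{Seq}(T):\ \forall (f_i)\,\exists (g_i)\,\forall i\,\varphi(f_i,g_i).$$

The base theory is Kohlenbach's $\mathsf{RCA}_0^\omega$ [K2]. The axiom $(\exists^2)$ asserts that some functional decides $\exists i\,u(i)\ne0$ for all $u$. We use the following principles.

- $\mathsf{NCS}$: for every $f$ there is $g\not\le_T f$. This is the bottom of the zoo.
- $\mathsf{DNR}$: for every $f$ there is $g$ with $g(e)\neq\{e\}^f(e)$ whenever the latter is defined.
- $\mathsf{COH}$: for every sequence of sets there is an infinite set on which each of their characteristic functions is eventually constant.
- $\mathsf{SADS}$: an infinite linear order in which each element has finitely many predecessors or finitely many successors has an infinite strictly monotone sequence.
- $\Pi^0_1\mathsf G$: for every uniformly $\Pi^0_1(f)$ sequence of dense subsets of $2^{<\mathbb N}$, some set has an initial segment in each.

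### Previous results

Kohlenbach [K2], using Grilliot's trick [G], proved that uniform weak König's lemma and several uniform theorems of analysis are equivalent to $(\exists^2)$. Sakamoto and Yamazaki [SY] added further examples.

Sanders [S1, S2] treated many zoo principles and proposed that the zoo disappears at the uniform level. His template needs a new discontinuity argument for each principle. For the weakest principles, he also requires the functional to return numerical witnesses.

If $\Phi$ has a second-order code $A$ as a continuous function, the $A$-computable functions satisfy $T+\neg\mathsf{NCS}$. Arguments using such codes are familiar in Weihrauch complexity; see Brattka [B]. In higher-order arithmetic, Kohlenbach [K1] obtains codes on Cantor space from weak König's lemma. Codes are not available in the base theory, and Theorem C shows that the conclusion they suggest is false there.

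### New results

**Theorem A (collapse).** *Let $T$ be a principle such that either*

*(a) its matrix is $\Pi^0_3$ and $\mathsf{RCA}_0+T\vdash\mathsf{NCS}$, or*

*(b) $\mathsf{RCA}_0+T\vdash\mathsf{DNR}\vee\mathsf{COH}$.*

*Then $\mathsf{RCA}_0^\omega\vdash UT\to(\exists^2)$, and the second-order consequences of $\mathsf{RCA}_0^\omega+UT$ are exactly those of $\mathsf{ACA}_0+\mathrm{Seq}(T)$. If also $\mathsf{ACA}_0\vdash T$, then $\mathsf{RCA}_0^\omega\vdash UT\leftrightarrow(\exists^2)$.*

*The same conclusions hold over $\mathsf{RCA}_0^\omega+\mathsf I\Sigma^0_2$ if*

*(c) $\mathsf{RCA}_0+\mathsf I\Sigma^0_2+T\vdash\mathsf{SADS}$.*

The implications in the hypotheses need not be uniform, and may use $T$ many times. Part (b) covers every formulation of $\mathsf{WKL}$, $\mathsf{WWKL}$, $\mathsf{RT}^2_2$, $\mathsf{SRT}^2_2$, $\mathsf{CAC}$ and $\mathsf{ADS}$. The complexity bound in (a) holds for every fully Skolemised matrix, that is, one of the form $\Pi^0_1\to\Pi^0_1$.

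An *ideal* is a Turing ideal, or equivalently an $\omega$-model of $\mathsf{RCA}_0$. Call it *c.e.-generated* if it is generated by a set $A$ together with the terms of a uniformly $A$-c.e. sequence $W_0,W_1,\dots$.

**Theorem B (the exact boundary).** *For a principle $T$, the following are equivalent.*

1. *$T$ holds in no c.e.-generated ideal.*
2. *Whenever a principle $S$ with a set parameter $P$ implies $T$ in all ideals containing $P$, every $\omega$-model of $\mathsf{RCA}_0^\omega+US$ containing $P$ satisfies $(\exists^2)$.*
3. *Statement 2 holds with "is equivalent to" in place of "implies".*

**Theorem C (survival).** *There is an $\omega$-model $\mathcal N$ of $\mathsf{RCA}_0^\omega+\Pi^0_1\mathsf G$ in which $\mathsf{DNR}$, $\mathsf{COH}$, $\mathsf{SADS}$ and $(\exists^2)$ all fail, with the following property. Every principle $T$ true in $\mathcal N$ is equivalent over $\mathsf{RCA}_0$ to a parameter-free principle $T^*$ such that $\mathcal N\models UT^*$.*

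Every $\omega$-model of $\Pi^0_1\mathsf G$ satisfies $\mathsf{AMT}$, $\mathsf{OPT}$, $\mathsf{AST}$, $\mathsf{FIP}$, $1\text{-}\mathsf{GEN}$, $\mathsf{NCS}$ and $\mathsf{KPT}$ (see [HSS, DM]). Thus, among the nine principles of [S2], only $\mathsf{SADS}$ collapses independently of its formulation. The sentences $T^*$ are artificial. By Theorem A(a), they cannot have simple matrices when $T$ implies $\mathsf{NCS}$.

**Corollary D.** *The uniform versions of the usual formulations of $\mathsf{NCS}$, $\mathsf{HYP}$ (existence of relatively hyperimmune functions), $1\text{-}\mathsf{GEN}$ and $\Pi^0_1\mathsf G$, with no numerical witnesses, are each equivalent to $(\exists^2)$ over $\mathsf{RCA}_0^\omega$.*

*Proof.* All four are provable in $\mathsf{ACA}_0$, so their uniform versions follow from $(\exists^2)$ by §5. The first three fall under A(a).

For the last, let $D_e$ consist of the binary strings $\sigma^\frown i$ such that $\{e\}^f(|\sigma|)$ does not halt with value $i$. These sets are dense and uniformly $\Pi^0_1(f)$. A set meeting all of them is not $f$-computable, so $U\Pi^0_1\mathsf G$ implies $U\mathsf{NCS}$. ∎

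The version of $U\Pi^0_1\mathsf G$ printed in [S2] is different: it receives a function witnessing density as input. For binary strings, iterating that function proves it in $\mathsf{RCA}_0^\omega$. Corollary D therefore also corrects the equivalence stated there.

**Sources of ideas.** The link between continuous functionals and c.e. degrees, and the device of hiding a c.e. set behind a tree, come from work on 1-sections by Bergstra, Normann and Wainer (see [NW]). The type structure in §5 is a version of the Banach–Mazur functionals, as generalised by Mulry [M]. Other borrowed arguments are credited where used. Attributions and the assessment of novelty are from memory.

## 2. Preliminaries

The numbers and functions of a model of $\mathsf{RCA}_0^\omega$ form a model of $\mathsf{RCA}_0$. Functionals are extensional. They may be defined by $\lambda$-abstraction, by primitive recursion on numbers, and, using $\mathsf{QF\text{-}AC}^{1,0}$, by searches that always terminate.

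Sequences of functions are coded by columns, and sets by characteristic functions. We write $f|n$ for an initial segment and $\hat\sigma$ for $\sigma^\frown000\cdots$. The *table* of $\Phi$ is the function $(\sigma,n)\mapsto\Phi(\hat\sigma)(n)$. A *modulus* for $f_s\to f$ is a function $m$ such that $f_s(n)=f(n)$ whenever $s\ge m(n)$.

The following is a form of Grilliot's trick.

**Lemma 1** ($\mathsf{RCA}_0^\omega+\neg(\exists^2)$). *If $f_s\to f$ with a modulus, then $\Phi(f_s)\to\Phi(f)$ with a modulus.*

*Proof.* Let $m$ be the given modulus. Put $f^h=f_s$ if $s$ is least with $h(s)\ne0$, and $f^h=f$ if there is no such $s$. The functional $h\mapsto f^h$ exists, because computing $f^h(n)$ only requires searching $s<m(n)$.

Call $s$ *$n$-bad* if $\Phi(f_s)(n)\ne\Phi(f)(n)$. If $h$ is the characteristic function of a set of $n$-bad numbers, extensionality gives

$$\exists s\,h(s)\neq0\iff\Phi(f^h)(n)\ne\Phi(f)(n).\tag{1}$$

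Suppose the $n$-bad numbers are unbounded for some $n$. Given $u$, apply (1) to the set of $n$-bad $s$ with $\exists i\le s\ u(i)\ne0$. This decides $\exists i\,u(i)\ne0$ uniformly in $u$, a contradiction.

So for every $n$ there is $t$ such that no $s\ge t$ is $n$-bad. By (1), this property of $(n,t)$ is decidable. Searching for $t$ gives a modulus. ∎

## 3. Principles with a $\Pi^0_3$ matrix

A *map* is a monotone function $p$ from strings to strings with $|p(\sigma)|\ge|\sigma|$. Put $p(x)=\bigcup_n p(x|n)$. In this section, "uniformly" means by a single Turing index that works for all $x$.

**Lemma 2** ($\mathsf{RCA}_0^\omega+\neg(\exists^2)$). *For every $\Psi:\mathbb N^{\mathbb N}\to\mathbb N^{\mathbb N}$ there is a map $r$ such that $r(x)$ uniformly computes $r$, $x$ and $\Psi(r(x))$.*

*Proof.* Let $B$ be the table of $\Psi$. Define a map $\rho$ by $\rho(\emptyset)=\emptyset$ and

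$$\rho(\sigma^\frown a)=\rho(\sigma)^\frown 0^k{}^\frown(a+1),$$

where $k$ is least such that $B(\rho(\sigma^\frown a),n)=B(\rho(\sigma),n)$ for all $n\le|\sigma|$.

Such a $k$ exists by Lemma 1, since for any $\tau$ and $a$ the functions $\tau^\frown0^k{}^\frown(a+1)^\frown000\cdots$ converge to $\hat\tau$ with a modulus. Hence $\rho\le_T B$.

For any $y$, the functions $\widehat{\rho(y|l)}$ converge to $\rho(y)$ with a modulus. By construction, $B(\rho(y|l),n)$ is constant for $l\ge n$. Lemma 1 therefore gives

$$\Psi(\rho(y))(n)=B(\rho(y|n),n).$$

We recover $y$ from $\rho(y)$ by deleting zeros and subtracting one. Put $r(x)=\rho(B\oplus x)$. Then $r(x)$ uniformly computes $B$ and $x$, and hence also $r$ and $\Psi(r(x))$. ∎

We now iterate this lemma by forcing with a version of Sacks's pointed trees.

**Theorem 3.** *Let $T$ have a $\Pi^0_3$ matrix, and let $\mathcal M$ be a countable model of $\mathsf{RCA}_0^\omega+UT+\neg(\exists^2)$. Then $\mathsf{RCA}_0+T+\neg\mathsf{NCS}$ has a model with the same first-order part.*

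*Proof.* Let $\Phi$ witness $UT$. Working in $\mathcal M$, call a map $p$ a *condition* if $p(x)$ uniformly computes $p$ and $x$. The identity is a condition. Put $[p]=\{p(x):x\in\mathcal M\}$, and say that $q$ *extends* $p$ if $[q]\subseteq[p]$. Composing reductions gives:

(†) If $p$ is a condition, $r$ is a map, and $p\oplus r(x)$ uniformly computes $r$ and $x$, then $p\circ r$ is a condition extending $p$.

In particular, $p_\sigma(\tau)=p(\sigma^\frown\tau)$ defines an extension of $p$. We prove three density facts for an arbitrary condition $p$. Here $R$ denotes a primitive recursive predicate with number parameters from $\mathcal M$.

**(D1)** *Given $R$ and $b$, there is $\sigma$ with $|\sigma|\ge b$ such that, for $i<b$ and $z\in[p_\sigma]$, if $\exists n\,R(i,z|n)$ holds then it has a witness $n\le|p(\sigma)|$.*

By $\Sigma^0_1$ induction, choose $\sigma$ maximising the number of $i<b$ witnessed within $p(\sigma)$. Lengthen it if necessary.

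**(D2)** *If every $z\in[p]$ satisfies $\exists b\,\forall n\,R(b,z|n)$, then a single $b$ works throughout some $[p_\sigma]$.*

Otherwise, for all $\sigma$ and $b$ we can search for a proper extension $\tau$ of $\sigma$ such that an initial segment of $p(\tau)$ refutes $b$. Doing so successively for $b=0,1,\dots$ produces $x\in\mathcal M$ such that $p(x)$ refutes every $b$.

**(D3)** *Given $e$, there is an extension $q$ of $p$ such that either some fixed $\{e\}^z(n)$ diverges for all $z\in[q]$, or, for some fixed $c$, all $z\in[q]$ satisfy*

$$\{e\}^z\text{ and }\{c\}^z\text{ are total, and }\varphi(\{e\}^z,\{c\}^z).\tag{2}$$

If there are $\sigma,n$ such that no $\tau\succeq\sigma$ makes $\{e\}^{p(\tau)}(n)$ converge, take $q=p_\sigma$.

Otherwise put $r_0(\emptyset)=\emptyset$, and let $r_0(\sigma^\frown a)$ be the first $\tau\succeq r_0(\sigma)^\frown a$ found to make $\{e\}^{p(\tau)}(|\sigma|)$ converge. Then $r_0\le_Tp$, and $x$ is uniformly recoverable from $r_0$ and $r_0(x)$. By (†), $p'=p\circ r_0$ is a condition, and $\{e\}^z$ is total throughout $[p']$.

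Consequently the functional $\Psi(x)=\Phi(\{e\}^{p'(x)})$ exists in $\mathcal M$. Take $r$ from Lemma 2 and put $q=p'\circ r$, a condition by (†). Each $z=q(x)$ uniformly computes $r(x)$, and hence $\Psi(r(x))=\Phi(\{e\}^z)$. This gives $c$.

**The generic function.** Externally, build a sequence $p_0,p_1,\dots$ of successive extensions. Meet every instance of (D1) and (D3). Consider each instance of (D2) infinitely often, and act whenever its hypothesis holds.

The strings $p_j(\emptyset)$ are compatible, and their lengths are cofinal in the numbers of $\mathcal M$. Let $Z$ be their union. For every $j$, each initial segment of $Z$ is an initial segment of a member of $[p_j]$.

In particular, all initial segments of $Z$ are coded in $\mathcal M$. So $\Sigma^0_1$ formulas about $Z$ have the usual normal form $\exists n\,R(Z|n)$. Also, any $\Pi^0_1$ property true throughout some $[p_j]$ is true of $Z$. By (D2), the same holds for $\Sigma^0_2$ properties. Treating each value of the outer variable separately, it holds for $\Pi^0_3$ properties.

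By (D1), every bounded $\Sigma^0_1(Z)$ set is coded, so $\Sigma^0_1$ induction holds relative to $Z$. The $\Delta^0_1(Z)$ functions therefore form a model $N$ of $\mathsf{RCA}_0$ [Si, §IX.1]. Each has the form $\{e\}^Z$, so $N\models\neg\mathsf{NCS}$.

Suppose $\{e\}^Z$ is total. The first alternative of (D3) would transfer to $Z$, so the second was used. Statement (2) is $\Pi^0_3$ in $z$: totality is $\Pi^0_2$, and the innermost universal quantifier of $\varphi$ can range over convergent computations. Thus $Z$ satisfies (2). Hence $N\models T$. ∎

## 4. Principles with an arbitrary matrix

Let $\mathsf{CE}$ be the sentence: *there is a set $A$ such that every function is the limit, with a modulus, of an $A$-computable sequence.* By the modulus lemma, every c.e.-generated ideal satisfies $\mathsf{CE}$.

**Theorem 4.** *For any principle $T$, every model of $\mathsf{RCA}_0^\omega+UT+\neg(\exists^2)$ contains a model of $\mathsf{RCA}_0+T+\mathsf{CE}$ with the same first-order part.*

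*Proof.* Let $A$ compute the table of a witness $\Phi$. Let $C$ consist of the functions which, in the given model, are limits with a modulus of $A$-computable sequences. It contains $A$ and is closed under joins. Suppose $f_s\to f$ with modulus $m$ witnesses $f\in C$.

If $g=\{e\}^f$ is total, approximate $g(n)$ by running $\{e\}^{f_s}(n)$ for $s$ steps, with default value $0$. A modulus is computable from $m$ and the running time and use of the true computation. So $C$ is closed under Turing reducibility, and $C\models\mathsf{RCA}_0$.

The sequence $\Phi(\widehat{f_s|s})$ is $A$-computable. By Lemma 1 it converges to $\Phi(f)$ with a modulus. Thus $C$ is closed under $\Phi$. Since the matrix is arithmetical, $C\models T$.

Finally, let $m_s(n)$ be the least $t\le s$ such that $f_r(n)$ is constant for $t\le r\le s$. This $A$-computable sequence converges, with modulus $m$, to the least modulus of $(f_s)$. That modulus therefore lies in $C$, so $C\models\mathsf{CE}$. ∎

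**Theorem 5.** *$\mathsf{RCA}_0+\mathsf{CE}$ refutes $\mathsf{DNR}$ and $\mathsf{COH}$. With $\mathsf I\Sigma^0_2$, it also refutes $\mathsf{SADS}$.*

*Proof.* Let $A$ witness $\mathsf{CE}$. For $\mathsf{DNR}$ and $\mathsf{SADS}$ it suffices to show that $A'$ exists. Indeed, $A'$ then also witnesses $\mathsf{CE}$, so the same argument shows that $A''$ exists. But $A''$ is then the limit of an $A$-computable sequence, giving the contradiction $A''\le_TA'$.

### DNR

This is Arslanov's argument. Let $d$ be diagonally noncomputable relative to $A$, with $A$-computable approximation $d_s$ and modulus $m$.

By the recursion theorem, choose $e(n)$ so that $\{e(n)\}^A$ waits for the stage $s$ at which $n$ enters $A'$, and then outputs $d_s(e(n))$. Any such $s$ must be less than $m(e(n))$. Thus $A'$ exists.

### COH

We combine the Jockusch–Stephan analysis of cohesiveness [JS] with Arslanov's argument one jump higher.

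First, $\mathsf{COH}$ gives, for each $B$, a binary function $G$ such that $\gamma(e)=\lim_tG(e,t)$ exists for every $e$ and

$$\text{if }\{e\}^B\text{ is total and binary with limit }i,\text{ then }\gamma(e)\ne i.\tag{3}$$

To see this, let $r(e,s)=\min(1,\{e\}^B(x))$ for the largest $x\le s$ whose computation halts within $s$ steps, with default value $0$. Take $c_0<c_1<\cdots$ cohesive for the functions $r(e,\cdot)$, and put $G(e,t)=1-r(e,c_t)$.

Take such a $G$ for $B=A$, with an $A$-computable binary approximation $G_s$. We claim that *every $\Pi^0_2(A)$ formula is equivalent to a $\Sigma^0_2(A\oplus G)$ formula.*

Let $\psi(n)$ be $\forall t\,\exists s\,R(n,t,s)$, with $R$ computable in $A$. Let $t(n,s)$ be the least $t\le s$ having no witness $\le s$, or $s$ if there is none. By the recursion theorem, choose $e(n)$ with

$$\{e(n)\}^A(s)=G_s(e(n),t(n,s)).$$

If $\psi(n)$ fails, it has a least counterexample $t_0$, and $t(n,s)\to t_0$. This needs only $\Sigma^0_1$ induction and bounding. Then (3) gives $G(e(n),t_0)\ne\gamma(e(n))$. It follows that $\psi(n)$ is equivalent to

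$$\exists u\,\big[\forall t\ge u\ G(e(n),t)=G(e(n),u)\ \wedge\ \forall t<u\,\exists s\,R(n,t,s)\big].$$

By $\Sigma^0_1$ bounding this formula is $\Sigma^0_2(A\oplus G)$, proving the claim.

Now put $B=A\oplus G$, and take $H$, with limits $\eta(e)$, satisfying (3) for $B$. Since $H$ is the limit of an $A$-computable sequence, the formula $\forall t\ge u\ H(e,t)=i$ is $\Pi^0_2(A)$. By the claim, $\eta(e)=i$ has the form $\exists v\,\forall s\,Q(e,i,v,s)$, with $Q$ computable in $B$.

Let $k(e,s)$ be the first coordinate of the least pair $\langle i,v\rangle\le s$, with $i<2$, not refuted by stage $s$. Use $0$ if there is none. Again $\Sigma^0_1$ induction gives $\lim_sk(e,s)=\eta(e)$. The recursion theorem provides $e$ with $\{e\}^B=k(e,\cdot)$, contradicting (3).

### SADS

For $e\in\{2c,2c+1\}$, let $q_{e,s}(k)=\{c\}^A(r,k)$ for the largest $r\le s$ whose computation halts within $s$ steps, with default value $0$. By $\mathsf{CE}$, every function is the limit with a modulus of $(q_{e,s})_s$, both for some even $e$ and for some odd $e$.

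*Construction.* We define $A$-computable counters $c_s(n)\in\{0,\dots,2^n\}$, initially zero. Let $\nu(j)$ be the exponent of $2$ in $j>0$. When counter $n$ has value $j$ with $0<j<2^n$, it has *label* $\nu(j)$. At each stage $s$, a counter either stays or increases by one, according to these rules.

- At value $0$, counter $n$ increases exactly if $n\in A'_s$.
- At value $2^n$, it stays.
- At a value with label $e$, first reached at stage $t$, it stays exactly if both of the following hold:

  (i) no counter $n'<n$ currently has label $e$;

  (ii) for some $k\le t$, the number $a=q_{e,s}(k)$ satisfies $n<a<t$ and $c_a|n=c_s|n$.

Each initial block of counters eventually settles, since its sum is bounded and nondecreasing. Write $c(n)$ for the final value of counter $n$.

Put $\pi(0)=0$. For $j>0$, put $\pi(j)=-j$ if $\nu(j)$ is even and $\pi(j)=j$ otherwise. Order the numbers $s$ by comparing the strings $(\pi(c_s(n)))_{n<s}$ lexicographically, with proper initial segments first. Call this order $L$.

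For fixed $a$, the comparison of $a$ with $s$ is eventually constant. So $\mathsf{SADS}$ gives a strictly $L$-monotone sequence $q$. Choose $e$ such that $q_{e,s}\to q$ with a modulus $m$, taking $e$ even if $q$ ascends and odd if it descends.

*No counter has final label $e$.* Suppose counter $n$ does. Condition (ii), at a sufficiently late stage, gives $a=q(k)>n$ with $c_a|n=c|n$ and $c_a(n)<c(n)$. If $e$ is even, then $\pi(c(n))<\pi(c_a(n))$. So all sufficiently large numbers lie $L$-below $a$, which is impossible for a member of an infinite ascending sequence. The odd case is symmetric.

By (i), each label is final for at most one counter. Strong $\Sigma^0_2$ bounding, which follows from $\mathsf I\Sigma^0_2$, gives $n_0>e$ such that no counter $n\ge n_0$ has final label below $e$. Therefore

$$2^{e+1}\mid c(n)\qquad(n\ge n_0).\tag{4}$$

*Computing the final values.* Suppose $n\ge n_0$ and the first $n$ counters have settled by stage $u$. Find $k$ with $a=q(k)>\max(u,n)$, and put $s_1=\max(a,k,m(k))$.

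After stage $s_1$, counter $n$ cannot reach a new value with label $e$, since (i) and (ii) would then hold forever. Search for $s\ge s_1$ with $2^{e+1}\mid c_s(n)$. The search succeeds by (4). The counter has settled at $s$: otherwise (4) would force it through $c_s(n)+2^e$, which has label $e$.

Start from a settling stage for the first $n_0$ counters and iterate this procedure. It is total and correct by $\mathsf I\Sigma^0_2$. Thus the function $c$ exists, and so does $A'=\{n:c(n)>0\}$. ∎

## 5. Building models, and the proof of Theorem A

Let $M$ be the functions of a model of $\mathsf{RCA}_0$, with possibly nonstandard numbers $\mathbb N$. An external operation $\Phi:M\to M$ *preserves sequences* if $(\Phi(f_i))_i$ is coded in $M$ whenever $(f_i)_i$ is.

**Lemma 6.** *There is a model of $\mathsf{RCA}_0^\omega$ with second-order part $M$ that contains every operation preserving sequences.*

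*Proof.* For each type $\tau$ we define a domain $D_\tau$ and a class $S_\tau$ of *admissible* sequences $\mathbb N\to D_\tau$. Begin with $D_0=\mathbb N$ and $S_0=M$.

Let $D_{\sigma\to\tau}$ consist of the functions $F:D_\sigma\to D_\tau$ such that $F\circ\alpha\in S_\tau$ for all $\alpha\in S_\sigma$. A sequence $\beta$ in this domain is admissible if

$$\big(i\mapsto\beta(h(i))(\alpha(i))\big)\in S_\tau\quad\text{for all }h\in M,\ \alpha\in S_\sigma.$$

Each $S_\tau$ contains the constant sequences and is closed under precomposition with members of $M$. Using pairing, we see that $D_1=M$. Likewise, the admissible sequences of number-theoretic functions, in any number of arguments, are exactly the coded ones. So $D_{1\to1}$ consists of the operations preserving sequences.

Application sends admissible sequences to admissible sequences, by taking $h$ to be the identity. If an operation of several arguments has this property, so does its abstraction in the last argument. Indeed, constant sequences in the other arguments show that the abstracted values lie in the required domain. Precomposing those arguments with $h$ verifies admissibility. Thus all $\lambda$-terms are interpreted.

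Successor and the type-zero recursor preserve admissibility, because $M$ is closed under primitive recursion with a parameter. Extensionality holds because the objects are actual functions. A quantifier-free formula with parameters defines a member of $D_1=M$, so quantifier-free induction holds.

Finally, suppose $\forall f\,\exists n\,F(f,n)=0$. For coded $(f_i)$, the function $(i,n)\mapsto F(f_i,n)$ lies in $M$, and hence so does $i\mapsto\mu n\,[F(f_i,n)=0]$. This proves $\mathsf{QF\text{-}AC}^{1,0}$. ∎

**Proof of Theorem A.** By completeness, the implication $UT\to(\exists^2)$ follows from Theorem 3 in case (a), and from Theorems 4 and 5 in cases (b) and (c). In case (c), the submodel inherits $\mathsf I\Sigma^0_2$. Consequently $UT$ implies $\mathsf{ACA}_0+\mathrm{Seq}(T)$.

For conservativity, let $M$ be a countable model of $\mathsf{ACA}_0+\mathrm{Seq}(T)$. Externally enumerate its coded sequences as $(f^j_i)_i$ for $j\in\omega$, and choose coded sequences of solutions $(g^j_i)_i$. Put $\Phi(f)=g^j_i$, where first $j$ and then $i$ are least with $f=f_i^j$.

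The values of $\Phi$ on the $j$th sequence are arithmetically definable from the sequences with superscript at most $j$. There are only finitely many of these, so $\Phi$ preserves sequences. Lemma 6 expands $M$ to a model of $\mathsf{RCA}_0^\omega+UT$. Thus $UT$ has no further second-order consequences.

Suppose finally that $\mathsf{ACA}_0\vdash T$. A standard compactness argument gives $k\in\omega$ such that $\mathsf{ACA}_0$ proves that every $f$ has a solution computable from $f^{(k)}$. Otherwise some model would contain an $f$ with no solution computable from any standard finite jump of $f$. The functions computable from those jumps would then satisfy $\mathsf{ACA}_0+\neg T$.

Using $(\exists^2)$, form $f^{(k)}$ uniformly in $f$, and search for the least $e$ such that $\{e\}^{f^{(k)}}$ is total and is a solution. This property is arithmetical, so the search defines a witness to $UT$. ∎

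## 6. Proof of Theorem B

Clearly 2 implies 3.

### 1 implies 2

**Lemma 7.** *Let $\mathcal M$ be an $\omega$-model of $\mathsf{RCA}_0^\omega+\neg(\exists^2)$, and let $\Phi,P\in\mathcal M$. Some c.e.-generated ideal contained in $\mathcal M$ contains $P$ and is closed under $\Phi$.*

*Proof.* Choose $A\in\mathcal M$ computing $P$ and the table of $\Phi$. Given $e$ and an $A$-c.e. index of a set $W\in\mathcal M$, we effectively produce an $A$-c.e. index of a set $V\in\mathcal M$ such that

$$\text{if }f=\{e\}^{A\oplus W}\text{ is total, then }\Phi(f)\le_TA\oplus W\oplus V.$$

Let $\sigma_s$ be the longest string, of length at most $s$, produced by $\{e\}^{A\oplus W_s}$ through computations that take at most $s$ steps and remain valid for $A\oplus W_{s+1}$. Put $y_s=\Phi(\hat\sigma_s)$, an $A$-computable sequence. Define

$$V=\{(n,t):\exists s>t\ [\,y_s(n)\ne y_t(n)\ \wedge\ \forall r\in[t,s]\ |\sigma_r|>n\,]\}.$$

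*Suppose $f$ is total.* Then $A\oplus W$ computes stages $t_n$ such that $\sigma_r\succeq f|(n+1)$ for all $r\ge t_n$. By Lemma 1, $y_s\to\Phi(f)$ with a modulus in $\mathcal M$. This modulus bounds the search defining $V$, so $V\in\mathcal M$. To compute $\Phi(f)(n)$, find $t\ge t_n$ with $(n,t)\notin V$ and output $y_t(n)$.

*Suppose $f$ first diverges at $n_0$.* Then $|\sigma_r|\le n_0$ infinitely often, since otherwise a computation at $n_0$ would persist forever. For $n\ge n_0$, the next such $r\ge t$ bounds the search defining $V$. For $n<n_0$, we have $|\sigma_r|>n$ eventually. So the $n$th row of $V$ is finite or cofinite, according as $y_s(n)$ converges or not. Hence $V\le_TA$, and again $V\in\mathcal M$.

Now put $W_0=\emptyset$. At step $k=\langle j,e\rangle$, where $j\le k$, apply this construction to $W_j$ and $e$, and put $W_{k+1}=W_k\oplus V$. The ideal generated by $A$ and these sets is as required. ∎

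If 2 fails, apply the lemma to a witness for $US$. The resulting ideal satisfies $S$, and hence $T$. So 1 fails.

### 3 implies 1

We construct a functional that releases $W_k$ when it is given a suitable key.

**Lemma 8.** *Let an ideal $I$ contain $A$ and each term of a uniformly $A$-c.e. sequence $(W_k)$. Let "$h$ is a $k$-key" be a $\Pi^0_1(A)$ relation. Suppose every sequence coded in $I$ contains $k$-keys for only finitely many $k$. Then there is an operation $\Lambda(k,h)$ on $I$ that preserves sequences and equals $W_k$ whenever $h$ is a $k$-key.*

*Proof.* Represent the $k$-keys as the paths through uniformly $A$-computable trees $K_k\subseteq\omega^{<\omega}$. Put

$$\Lambda(k,h)=\{n:\exists s\,(n\in W_{k,s}\wedge h|s\in K_k)\}.$$

This has the required value on keys.

Given $(k_i,h_i)_i\in I$, choose $b$ such that no $h_i$ is a $k$-key for any $k\ge b$. We decide whether $n\in\Lambda(k_i,h_i)$ as follows.

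- If $k_i\ge b$, find where $h_i$ leaves $K_{k_i}$. This bounds the search for $s$.
- If $k_i<b$, ask whether $n\in W_{k_i}$. If so, test $h_i|s\in K_{k_i}$ at the stage $s$ when $n$ enters.

The procedure uses only $A$, the given sequence, and $W_0,\dots,W_{b-1}$. Its output therefore lies in $I$. ∎

Say that $h$ *certifies* $(X,e)$ if one of the following holds:

- $h(0)>0$ and $\{e\}^X(h(0)-1)$ diverges;
- $h(0)=0$ and, for every $x$, the computation $\{e\}^X(x)$ halts with running time and output at most $h(x+1)$.

This is a $\Pi^0_1$ condition, and every $(X,e)$ has an $X$-computable certificate. On the other hand:

$$\text{if }(h_i)_i\le_TX,\text{ there is }e\text{ such that no }h_i\text{ certifies }(X,e).\tag{5}$$

Indeed, take $\{e\}^X(x)=h_x(x+1)+1$.

Suppose now that $T$ holds in the ideal $I$ generated by $A$ and a uniformly $A$-c.e. sequence $(W_k)$. Taking finite joins, assume that $W_0=\emptyset$ and $W_k\le_TW_{k+1}$.

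Let $w_j(n)=s+1$ if $n$ enters $W_j$ at stage $s$, and $w_j(n)=0$ if it never enters. Being equal to $w_j$ is a $\Pi^0_1(A)$ condition, uniformly in $j$.

Define a *$k$-key* to be a function whose designated columns contain:

- the functions $w_j$ for $j<k$;
- certificates for $(A\oplus w_j,e)$ for all $j,e<k$.

This is uniformly $\Pi^0_1(A)$, because each $w_j$ can be read from the key. Some $(k+1)$-key is computable from $A\oplus W_k$.

Given a sequence in $I$, the sequence of all columns of its members is computable from some $A\oplus w_j$. Choose $e$ by (5). Then the given sequence contains no $k$-key with $k>\max(j,e)$. Thus Lemma 8 applies.

The relation $f\in I$ is arithmetical in $A$. Consider the principle

$$S:\quad\forall f,k,h\ \exists g\ \Big[\varphi(f,g)\ \vee\ \big(f\in I\wedge(h\text{ is a }k\text{-key}\to g=W_k)\big)\Big].\tag{6}$$

Certainly $T$ implies $S$. Conversely, let an ideal $J$ containing $A$ satisfy $S$, and suppose some $f\in J$ has no $T$-solution in $J$. Then $f\in I$, and $J$ contains $W_k$ whenever it contains a $k$-key. By induction on $k$, we get $I\subseteq J$. Since $I\models T$, this is a contradiction.

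So $S$ and $T$ are equivalent in all ideals containing $A$. The model given by Lemma 6 over $I$ satisfies $US$, witnessed by $(f,k,h)\mapsto\Lambda(k,h)$. It fails $(\exists^2)$ because $A''\notin I$. Hence 3 fails, and Theorem B is proved. ∎

## 7. Proof of Theorem C

### Computable keys

To obtain equivalences provable in $\mathsf{RCA}_0$, we must avoid the induction on $k$ just used. We need Martin's theorem: $X$ computes a function dominating every computable function if and only if $X$ is *high*, meaning $X'\ge_T\emptyset''$.

**Lemma 9.** *Let $I$ be generated by a uniformly c.e. sequence $W_0\le_TW_1\le_T\cdots$ of non-high sets. Let $\mathcal N$ be the model over $I$ from Lemma 6. Every principle $T$ true in $I$ is equivalent over $\mathsf{RCA}_0$ to a principle $T^*$ with $\mathcal N\models UT^*$.*

*Proof.* Redefine a *$k$-key* as a function whose $e$th column certifies $(\emptyset,e)$ for each $e<k$. There is a computable $k$-key for every $k$.

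Given a sequence in $I$, list all columns of its members as $(h_i)$. By Martin's theorem, the function $x\mapsto\max_{i\le x}h_i(x+1)$ fails to dominate some total computable $\{e\}$. Then no $h_i$ certifies $(\emptyset,e)$, so the sequence contains no $k$-key for $k>e$. Lemma 8 gives $\Lambda\in\mathcal N$.

Let $\theta(f)$ be the following arithmetical formula, with $W_k$ replaced by its $\Sigma^0_1$ definition:

> There are $k,c,e$ such that $\{c\}$ is total and is a $k$-key, $\{e\}^{W_k}$ is total, and $\varphi(f,\{e\}^{W_k})$.

Let $T^*$ be (6), with the new keys and with $\theta(f)$ in place of $f\in I$. Every $f\in I$ satisfies $\theta$, so $\Lambda$ witnesses $UT^*$ in $\mathcal N$.

Clearly $T$ implies $T^*$. For the converse, work in $\mathsf{RCA}_0+T^*$ and suppose that $f$ has no $T$-solution. Then $\theta(f)$ holds, say with witnesses $k,c,e$. Applying $T^*$ to $(f,k,\{c\})$ shows that $W_k$ exists. Hence $\{e\}^{W_k}$ exists and solves $f$, a contradiction. ∎

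### A suitable model of $\Pi^0_1\mathsf G$

The next lemma is a form of the Sacks–Robinson jump theorem (see [So, Ch. VIII]). We include a proof because we need its uniformity.

**Lemma 10.** *From indices for a c.e. set $W$ and a $\Sigma^0_2$ set $S$, one can compute an index for a c.e. set $V$ such that $(W\oplus V)'\equiv_TW'\oplus S$. This relativises to any oracle.*

*Proof.* Take a c.e. set $B$ whose row $y$ is finite if $y\in S$, and is all of $\omega$ otherwise. We enumerate $V\subseteq B$, and write $D=W\oplus V$.

Let $d_s$ be the least number entering $D$ at stage $s$, or $s$ if none enters. Count a convergent computation $\{e\}^{D_s}_s(e)$ only if its use is at most $d_s$. Here the use is a strict bound on the queries, and is at most $s$. Let $r(e,s)$ be the use of the counted computation, or $0$ if there is none.

At stage $s+1$, put into $V$ each element of row $y$ of $B_s$ whose code in $D$ is at least $\max_{e\le y}r(e,s)$.

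There are infinitely many *true* stages, at which $D_s|d_s=D|d_s$. Computations counted at true stages are correct, and every correct computation is eventually always counted. So at large true stages, $r(e,s)$ equals a number $r(e)$: the true use if $e\in D'$, and $0$ otherwise.

Therefore row $y$ of $V$ agrees with that of $B$ on codes at least $\max_{e\le y}r(e)$. The limit lemma gives $S\le_TD'$. Also $W'\le_TD'$.

Conversely, we compute $D'(e)$ recursively from $W'\oplus S$. From $D'|e$ and $\emptyset'$, compute $r(i)$ for $i<e$. Using also $S$, obtain decision procedures for the rows $y<e$ of $V$.

Now $e\in D'$ exactly if some counted computation of $\{e\}^{D_s}(e)$ is correct below its use on $W$ and on those rows. Indeed, its restraint then permanently protects it from all other rows. This condition is $\Sigma^0_1(W)$, so $W'$ decides it. ∎

By the Friedberg–Muchnik construction relative to $\emptyset''$, there are uniformly $\Sigma^0_3$ sets $S_k$ such that the degrees of $\emptyset''\oplus S_0\oplus\dots\oplus S_{k-1}$ strictly increase.

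Lemma 10, relative to $\emptyset'$, gives uniformly $\Sigma^0_2$ sets $U_k$, increasing in degree, with $U_0=\emptyset'$ and $U_{k+1}'\equiv_TU_k'\oplus S_k$. Applying it again gives uniformly c.e. sets $W_k$, increasing in degree, with $W_k'\equiv_TU_k$. Hence

$$W_0''<_TW_1''<_T\cdots.\tag{7}$$

No $W_k$ is high, since otherwise $W_k''\ge_T\emptyset'''\ge_TW_{k+1}''$. Let $I$ be the ideal these sets generate. We show that $I\models\Pi^0_1\mathsf G$, following the escape argument of [CHKS].

Every $F\le_TW_k'$ fails to dominate some $W_{k+1}$-computable function. Otherwise Martin's theorem relative to $W_{k+1}$, together with $W_{k+1}\le_T\emptyset'$, would give

$$W_{k+1}''\le_T(F\oplus W_{k+1})'\le_TW_k'',$$

contradicting (7).

Let $(D_i)$ be dense and uniformly $\Pi^0_1(W_k)$, with decreasing $W_k$-computable approximations $D_{i,t}$. Using $W_k'$, compute:

- a bound $\ell(s)\ge s$ such that each binary string of length $s$ has, for every $i\le s$, an extension in $D_i$ of length at most $\ell(s)$;
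- a stage $F(s)$ by which the approximations for $i\le s$ are correct on all strings of length at most $\ell(s)$.

Choose an increasing $G\le_TW_{k+1}$ with $G(s)\ge F(s)$ infinitely often.

Build $\gamma\le_TW_{k+1}$ one bit at a time. At step $s$, take the least $i\le s$ such that $\gamma|s$ has no initial segment in $D_{i,G(s)}$. Follow, for one bit, the length-lexicographically least extension of $\gamma|s$ in $D_{i,G(s)}$. If there is no such $i$, append $0$.

Suppose $i$ is least such that $\gamma$ misses $D_i$. Choose $s\ge i$ with $G(s)\ge F(s)$ such that $\gamma|s$ meets every earlier $D_j$. Let $\tau$ be the least extension of $\gamma|s$ in $D_i$.

From step $s$ onward, the approximation to $D_i$ is correct through length $|\tau|$. The construction therefore selects $i$ and follows $\tau$ until it reaches it, a contradiction. So $I\models\Pi^0_1\mathsf G$.

Apply Lemma 9 to $I$. Since $I\models\mathsf{CE}$, Theorem 5 shows that $\mathsf{DNR}$, $\mathsf{COH}$ and $\mathsf{SADS}$ fail in $\mathcal N$. Hence $(\exists^2)$ fails too. This proves Theorem C. ∎

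## 8. The complexity bound in Theorem 3 is optimal

**Proposition 11.** *There is a consequence $S$ of $\mathsf{DNR}$ with a $\Sigma^0_3$ matrix such that every $\omega$-model of $S$ satisfies $\mathsf{NCS}$, but $\mathsf{RCA}_0^\omega+US+\neg(\exists^2)$ has an $\omega$-model.*

*Proof.* The standard Friedberg–Muchnik construction with lowness requirements gives a low c.e. set with Turing independent columns. Let $W_k$ join its first $k$ columns, and let $I$ be the ideal these sets generate. It has no greatest degree.

By lowness, totality of $\{e\}^{W_k}$ is a $\Pi^0_2$ property of $(e,k)$. Thus $f\in I$ has the $\Sigma^0_3$ definition

$$\exists e,k\,\big[\{e\}^{W_k}\text{ is total}\ \wedge\ \forall n,t\,\exists s>t\ \{e\}_s^{W_{k,s}}(n)=f(n)\big].$$

Let $S$ be (6), using the keys of Lemma 9 and the $\Pi^0_1$ matrix of $\mathsf{DNR}$. Its matrix is $\Sigma^0_3$, and $\Lambda$ witnesses $US$ in the model over $I$, where $(\exists^2)$ fails.

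Let $J$ be an $\omega$-model of $S$ and let $f\in J$. Either $J$ contains a function diagonally noncomputable relative to $f$, or $f\in I\subseteq J$. In both cases $J$ contains a function not computable from $f$. ∎

I do not know whether $\mathsf I\Sigma^0_2$ can be removed from Theorem A(c).
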